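\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\LG}{{}^L\!G}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title[Dualities of Higgs bundle moduli spaces]{A derived Torelli theorem and the classification of dualities for Higgs bundle moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse to mirror symmetry for Higgs bundles on Riemann surfaces of genus at least $3$. For any non-abelian reductive group $G$ and any $B$-field, the derived category of the moduli space determines the Riemann surface, and determines the simple factors of the Lie algebra up to Langlands duality. For simple groups we classify the derived equivalences over the generic point of the Hitchin base. Up to elementary equivalences, they correspond to an isomorphism of Riemann surfaces together with a flux-preserving isomorphism of electric-magnetic charge lattices. Thus the duality group of the Hitchin system is exactly the S-duality group of gauge theory. The proof rests on a classification of the isogenies between very general Hitchin fibres.
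\end{abstract}

\maketitle

\section{Introduction}

The moduli spaces of Higgs bundles on a compact Riemann surface $\Sigma$ are fibred in abelian varieties by the Hitchin map \cite{hit}. Their most important symmetries come from this fibration, and exist only at the level of derived categories. Mirror symmetry and the classical limit of the geometric Langlands correspondence relate the derived categories for a group $G$ and for its Langlands dual $\LG$ \cite{ht,dp}. Kapustin and Witten \cite{kw} interpret this relation as one element of the S-duality group of four-dimensional gauge theory. Much work has gone into constructing such equivalences \cite{ari,der,gs,pt,tod}. In this paper we take up the converse problem of finding all of them.\\

All Riemann surfaces will have genus at least $3$. For $G$ connected and reductive and $d\in\pi_1(G)$, let $\M_G^d$ be the moduli space of semistable $G$-Higgs bundles of degree $d$. Let $\M_{n,d}$ be the moduli space of trace-free Higgs bundles of rank $n$ with fixed determinant of degree $d$; we regard it as a moduli space with group $SL_n$. We write $\A$ for the Hitchin base and $\kk=\C(\A)$ for its function field. The generic Hitchin fibre is a torsor under an abelian variety $P$ over $\kk$. Primes denote the corresponding objects for a second pair $(\Sigma',G')$.

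Isomorphisms between these spaces are well understood. The moduli space determines $\Sigma$ \cite{bg,bgh}. Baraglia \cite{bar} proved that the holomorphic automorphisms of $\M_{n,d}$ are generated by the $\C^*$-action, the automorphisms of the moduli space of bundles, and flows along the Hitchin fibres. The basic example of an equivalence which is not an isomorphism comes from the following result.

\begin{theorem}[Donagi--Pantev \cite{dp}]\label{thmdp}
An invariant form identifies the Hitchin bases and cameral curves of $G$ and $\LG$. Under this identification the abelian variety attached to $\LG$ is the dual $P^\vee$ of $P$.
\end{theorem}

Over the generic point of $\A$ we therefore have three ways of producing equivalences.\\

{\bf 1. Elementary equivalences.} These are shifts, translations along the fibres, tensor products with line bundles of degree zero on the fibres, and \emph{rescalings}. A rescaling multiplies the Higgs field by a function $t\in\kk^*$ for which $a\mapsto t(a)\cdot a$ is birational.\\

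{\bf 2. Isomorphisms of the data.} An isomorphism of Riemann surfaces or of groups induces an isomorphism of moduli spaces.\\

{\bf 3. The operations $S$ and $T$.} Here $S$ is the Fourier--Mukai transform given by Theorem \ref{thmdp}, and $T$ is the tensor product with an ample line bundle.\\

We will see that in type $A$ there are further equivalences. However, none of them can change the Riemann surface. Our first main theorem concerns the full moduli spaces, and assumes no compatibility with the Hitchin map, the $\C^*$-action or the symplectic form.

\begin{theorem}\label{thmtorelli}
Let $\M,\M'$ be Higgs bundle moduli spaces for $(\Sigma,G)$ and $(\Sigma',G')$, where $G,G'$ are non-abelian reductive groups. Let $\beta,\beta'$ be Brauer classes on them. Suppose that there is a $\C$-linear equivalence of dg categories of twisted perfect complexes
\[
Perf(\M,\beta)\cong Perf(\M',\beta').
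\]
Then $\Sigma\cong\Sigma'$, and the Lie algebra of $G'$ is obtained from that of $G$ by replacing some simple factors with their Langlands duals. The same holds with $\M,\M'$ replaced by their restrictions to any non-empty Zariski open subsets of the Hitchin bases.
\end{theorem}

To classify the equivalences themselves, let $G$ be simple, with cocharacter lattice $\Lambda$, character lattice $\Lambda^\vee$ and Weyl group $W$. We use the following notion from gauge theory \cite{kw,ast}.

\begin{definition}
The \emph{charge lattice} of $G$ is $\LL=\Lambda\oplus\Lambda^\vee$, equipped with the skew form $\omega((v,\eta),(v',\eta'))=\eta'(v)-\eta(v')$ and with the collection of sublattices $R_\alpha=\Z\alpha^\vee\oplus\Z\alpha$, where $\alpha$ runs over the roots. Isomorphisms of charge lattices are required to preserve both structures. The \emph{S-duality group} is $\Gamma_G=Aut(\LL)/W$. Put $R=\sum R_\alpha$ and let $R^*$ be its dual lattice for $\omega$. A \emph{flux} is an element of
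\[
R^*/R=\pi_1(G_{ad})\oplus\pi_1((\LG)_{ad}).
\]
\end{definition}

A flux $\chi=(d,e)$ determines a $P$-torsor $X_d$ and a $P^\vee$-torsor ${}^L\!X_e$ over $\kk$, described in \S\ref{seccameral}. The generic fibres of $\M_G^d$ and $\M_{n,d}$ are of the form $X_d$.

\begin{definition}\label{defcat}
A \emph{Hitchin category of type $(\Sigma,G,\chi)$} is a twisted derived category $D^b(X_d,\beta)$, together with a marked component of the Picard scheme of $\beta$-twisted line bundles which is isomorphic to ${}^L\!X_e$ as a $P^\vee$-torsor. A \emph{duality} between twisted derived categories of generic Hitchin fibres is an exact equivalence which is linear over some $\C$-isomorphism $\kk\cong\kk'$.
\end{definition}

For trivial $\beta$ we mark the identity component, so the flux is $(d,0)$. The gerbes which the stack of Higgs bundles defines through characters of the centre give the fluxes with $e\in\pi_1(\LG)$ \cite[Theorem B]{dp}. Every equivalence as in Theorem \ref{thmtorelli} induces a duality, by Lemma \ref{lemlocal}. Our second main theorem is the classification of dualities.

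\begin{theorem}\label{thmmain}
Let $\mathcal{C},\mathcal{C}'$ be Hitchin categories of types $(\Sigma,G,\chi)$ and $(\Sigma',G',\chi')$, with $G,G'$ simple.
\begin{enumerate}
\item A duality $\mathcal{C}\to\mathcal{C}'$ determines an isomorphism $\sigma:\Sigma\to\Sigma'$ and, modulo the Weyl group, an isomorphism of charge lattices $\gamma:\LL\to\LL'$ with $\gamma(\chi)=\chi'$. This is compatible with composition.
\item Every such pair $(\sigma,\gamma)$ comes from a duality, after $\beta'$ is changed by a class pulled back from $Br(\kk')$. No change is needed if the fluxes and gerbes are trivial.
\item A self-duality with $(\sigma,\gamma)=(1,1)$ is the composition of a shift, a rescaling, a translation and the tensor product with a twisted line bundle. For trivial $\beta$, these self-dualities are exactly the compositions of elementary equivalences.
\end{enumerate}
\end{theorem}

In particular, the self-dualities of the generic fibre of $\M_G^0$, modulo elementary ones, form the group $Aut(\Sigma)\times\Gamma_G$. Working out the lattices gives:

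\begin{theorem}\label{thmgroups}
Let $G,G'$ be simple.
\begin{enumerate}
\item The derived categories of the generic fibres of $\M_G^0(\Sigma)$ and $\M_{G'}^0(\Sigma')$ are related by a duality if and only if $\Sigma\cong\Sigma'$ and one of the following holds: $G'\cong G$; $G'\cong\LG$; or $G=SL_n/\mu_k$ and $G'=SL_n/\mu_{k'}$ with $\gcd(k,n/k)=\gcd(k',n/k')$.
\item For $G=E_8,F_4,G_2$, the group $\Gamma_G$ is the Hecke group generated by $\tau\mapsto\tau+1$ and $\tau\mapsto-1/(q\tau)$, with $q=1,2,3$ respectively. For $G=SL_n$ it is isomorphic to $\Gamma_0(n)$.
\item If $n$ and $d$ are coprime, there is an exact sequence
\[
1\to\mathcal{N}\rtimes\big(\Z\times Aut_{alg}(\M_{n,d})\big)\to Aut\,Perf(\M_{n,d})\to\Gamma(n).
\]
Here $\Gamma(n)\subset SL_2(\Z)$ is the principal congruence subgroup, and $\mathcal{N}$ is the group of autoequivalences inducing the identity on the generic fibre.
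\end{enumerate}
For $n=2$ the groups $\Gamma_0(n)$ and $\Gamma(n)$ are to be taken modulo $\pm1$.
\end{theorem}

For example, $SL_6$ is dual to $SL_6/\mu_2$ as well as to $PGL_6$. These answers agree with the predictions of \cite{aks,ast}. For the moduli space of bundles with varying determinant, Zuo \cite{zuo} has recently proved a derived Torelli theorem and computed the autoequivalences, and $\Gamma(n)$ appears there too. His method uses the anticanonical model, which is of no help here because the canonical bundle is trivial.

Theorem \ref{thmmain} is a classification over the generic point of $\A$. It constrains every equivalence of the full moduli spaces. We do not prove that the dualities extend over the singular fibres, and we do not determine $\mathcal{N}$.

The geometric input is the following rigidity theorem. By a \emph{reflection isomorphism} we mean a linear isomorphism $\rho:\ft\to\ft'$ of Cartan subalgebras with $\rho W\rho^{-1}=W'$. Together with an isomorphism $\sigma:\Sigma\to\Sigma'$ it induces an isomorphism $\psi_{\sigma,\rho}:\A\to\A'$.

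\begin{theorem}\label{thmfibre}
Fix $(\Sigma,G)$ and $(\Sigma',G')$ with $G,G'$ simple. Let $a\in\A$ be very general, and let $a'\in\A'$ be any point with smooth cameral curve. Then the abelian varieties $P_a$ and $P'_{a'}$ are isogenous if and only if $a'=\psi_{\sigma,\rho}(a)$ for some $\sigma$ and $\rho$.
\end{theorem}

The paper is organised as follows. Section \ref{sechiggs} reviews the Hitchin system. In Section \ref{secvar} we show that the tautological $1$-form on the cameral curve is determined, up to scale, by the variation of Hodge structure, and we study the generic singular fibres. In Section \ref{seciso} we classify isogenies. The key idea is that the $L^2$-norm of the tautological form is a proper function on $\A$ which isogenies preserve. This first turns an isogeny correspondence into an isomorphism of Hitchin bases, and then shows that such an isomorphism is determined by its linear part. Section \ref{seclattice} deals with integral structures and fluxes. The main theorems are proved in Section \ref{secproof}, and the groups are computed in Section \ref{secgroups}.

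\section{Higgs bundles and the Hitchin system}\label{sechiggs}

\subsection{Restriction to the generic fibre}

Each moduli space $\M$ above is an irreducible quasi-projective variety. The Hitchin map $\M\to\A$ is proper, and its generic fibre $X$ is a torsor under an abelian variety \cite{fal,dg,dp}. For a non-empty open set $U\subseteq\A$, let $\M_U$ be its preimage. Then $H^0(\M_U,\mathcal{O})=\mathcal{O}(U)$, a domain with fraction field $\kk$.

\begin{lemma}\label{lemlocal}
A $\C$-linear dg equivalence $Perf(\M_U,\beta)\to Perf(\M'_{U'},\beta')$ induces an isomorphism $\mathcal{O}(U)\cong\mathcal{O}(U')$ and a duality $D^b(X,\beta)\to D^b(X',\beta')$.
\end{lemma}
\begin{proof}
Dg functors are given by kernels \cite{toe,bfn}. So the zeroth Hochschild cohomology of $Perf(\M_U,\beta)$ is the endomorphism ring of the structure sheaf of the diagonal, which is $\mathcal{O}(U)$. The equivalence is therefore linear over an isomorphism $\mathcal{O}(U)\cong\mathcal{O}(U')$. By flat base change, $D^b(X,\beta)$ is obtained by tensoring all morphism spaces with $\kk$ and adding direct summands.
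\end{proof}

\subsection{Cameral curves}\label{seccameral}

From here until Section \ref{secproof} all groups are simple. Let $K$ be the canonical bundle of $\Sigma$ and $g$ the genus. Homogeneous generators of the invariants give a map $I:\ft\to\fc=\ft/W$ and a grading $\fc=\bigoplus_j\fc_j$. The degrees run from $2$ to the Coxeter number $h$, and $\fc_2$ and $\fc_h$ are lines. The discriminant $\Delta=\prod_\alpha\alpha$ is a reduced polynomial on $\fc$. It does not vanish on $\fc_h-\{0\}$, because a Coxeter element has a regular eigenvector. The Hitchin base is
\[
\A=\bigoplus\nolimits_j\A_j,\qquad \A_j=H^0(\Sigma,K^j)\otimes\fc_j,
\]
where $\C^*$ acts on $\A_j$ with weight $j$. Put $m=\dim\A$.

The \emph{cameral curve} $\pi:S_a\to\Sigma$ is the preimage of the section $a$ in the total space of $K\otimes\ft$. It carries a tautological $\ft$-valued $1$-form $\lambda$. Let $\A^\reg$ be the set where $\Delta(a)$ has simple zeros. For such $a$ the curve $S_a$ is smooth and connected, and we put
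\[
V_a=H^1(S_a,\Lambda_\Q)^W,\qquad F_a=H^0(S_a,K_{S_a}\otimes\ft)^W.
\]
This is a variation of Hodge structure with $\dim F_a=m$ and Gauss--Manin connection $\nabla$. The cup product and an invariant inner product on $\Lambda_\Q$ give it a polarisation $Q$. Up to a constant factor, $iQ(\lambda,\overline{\lambda})$ equals
\[
\nu(a)=\int_\Sigma|\lambda|^2.
\]
An invariant Hermitian norm on $\ft$ descends to a continuous function on $\fc$. Hence $\nu$ is continuous on all of $\A$ and positive away from $0$, and $\nu(t\cdot a)=|t|^2\nu(a)$. In particular \emph{$\nu$ is proper}.

We recall the description of the fibres from \cite{dg,dp}. Let $J_a$ be the sheaf on $\Sigma$ of $W$-equivariant maps $f$ from $S_a$ to the maximal torus, such that $\alpha(f)=1$ at the fixed points of each reflection $s_\alpha$. The Hitchin section identifies Higgs bundles over $a$ with $J_a$-torsors. The group $H^0(\Sigma,J_a)$ is the centre of $G$. The group $H^1(\Sigma,J_a)$ has identity component $P_a$ and component group $\pi_1(G)$. It maps with finite kernel to $(Pic(S_a)\otimes\Lambda)^W$, and this identifies $H_1(P_a,\Q)$ with $V_a$.

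Let $J^{sc}$ and $P^{sc}$ belong to the simply connected cover of $G$, whose centre is $Z^{sc}\subset J^{sc}$. The Leray spectral sequence gives a homomorphism
\begin{equation}\label{equtorsor}
\pi_1(G_{ad})=H^2(\Sigma,Z^{sc})\to H^1(\kk,P^{sc})\to H^1(\kk,P).
\end{equation}
We define $X_d$ to be the image of $d$. Concretely, it is induced from the $P^{sc}$-torsor of Higgs bundles twisted by the $Z^{sc}$-gerbe $d$. Thus it is the generic fibre of $\M_G^d$ when $d\in\pi_1(G)$, and of $\M_{n,d}$ when $G=SL_n$.

A reflection isomorphism $\rho$ is \emph{rational} if $\rho\Lambda_\Q=\Lambda'_\Q$. Since $\Lambda_\Q$ is absolutely irreducible, every reflection isomorphism is a scalar multiple of a rational one. If $\rho$ is rational and $a'=t\cdot\psi_{\sigma,\rho}(a)$, we obtain isomorphisms
\begin{equation}\label{equstandard}
\tau=(\sigma,t\rho):S_a\to S'_{a'},\qquad \tau_*\otimes\rho:V_a\to V'_{a'}.
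\end{equation}
Write $\rho\alpha^\vee=k_\alpha\alpha'^\vee$, where $\rho s_\alpha\rho^{-1}=s_{\alpha'}$. Then also $\alpha'\circ\rho=k_\alpha\alpha$. We call $\rho$ \emph{integral} if $\rho\Lambda\subseteq\Lambda'$ and all $k_\alpha$ are integers. An integral $\rho$ induces compatible maps on $Z^{sc}$, $J^{sc}$ and $J$. It therefore induces a homomorphism $P\to P'$, and (\ref{equtorsor}) is functorial for it.

\section{The variation of Hodge structure}\label{secvar}

\subsection{Kodaira--Spencer maps}

Using local coordinates on $\Sigma$, we regard the branch points $x_p$ of $S_a$ as local functions on $\A^\reg$. The next lemma is known \cite{bal,hhp}. We include the computation because it will be used again.

\begin{lemma}\label{lemcubic}
The map $u\mapsto\nabla_u\lambda$ is an isomorphism $T_a\A\to F_a$, which sends the generator of the $\C^*$-action to $\lambda$. For constant vector fields $u,v,w$ we have
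\[
Q(\nabla_w\nabla_u\lambda,\nabla_v\lambda)=\sum\nolimits_p c_p\,dx_p(u)\,dx_p(v)\,dx_p(w),\qquad c_p\neq0.
\]
\end{lemma}
\begin{proof}
Near a point above $x_p$ fixed by $s_\alpha$, the function $y=\sqrt{x-x_p}$ is a coordinate and $\lambda=(f_0+yf_1\alpha^\vee)dx$. Here $f_0,f_1$ are holomorphic in $(x,a)$, with $\alpha(f_0)=0$ and $f_1(x_p)\neq0$. The Gauss--Manin derivative is represented by the derivative at fixed $x$:
\begin{equation}\label{equder}
\partial_u\lambda=\big(\partial_uf_0+y\,\partial_uf_1\,\alpha^\vee\big)dx-dx_p(u)f_1\alpha^\vee dy.
\end{equation}
This form is holomorphic. Differentiating $I(\lambda)=a$ shows that it vanishes only for $u=0$. The first statement follows from this and homogeneity. The polar part of $\partial_w\partial_u\lambda$ is $-\frac12dx_p(u)dx_p(w)f_1(x_p)\alpha^\vee y^{-2}dy$. Computing the cup product by residues gives the formula.
\end{proof}

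We will often work near a point $a_0=I(\mu)$, with $\mu\in H^0(K)\otimes\ft$ general. The forms $\alpha(\mu)$, for $\alpha>0$, have simple and pairwise disjoint zeros, and each has $2g-2\ge4$ of them. Let $B$ be the set of all these zeros, and let $\alpha_z$ be the root belonging to $z\in B$. For $a$ near $a_0$ and $x$ near $z$ we can write
\[
\alpha_z(\lambda)^2=(\text{unit})\big((x-m_z(a))^2-\epsilon_z(a)\big)dx^2,\qquad\epsilon_z(a_0)=0.
\]
The branch points are then $m_z\pm\sqrt{\epsilon_z}$.

\begin{lemma}\label{lemindep}
The differentials $d\epsilon_z$ at $a_0$ are pairwise linearly independent. For general $a$, the quadratic forms $(dx_p)^2$ on $T_a\A$ are linearly independent.
\end{lemma}
\begin{proof}
Let $\eta$ be a meromorphic $\ft$-valued $1$-form on $\Sigma$, with at most simple poles on $B$ and with residue at $z$ in $\C\alpha_z^\vee$. Since $dI(\alpha^\vee)$ vanishes on $\ker\alpha$, the section $u_\eta=dI_\mu(\eta)$ is holomorphic, so it lies in $\A$. The derivative of $\alpha_z(\lambda)^2$ along $u_\eta$ is $2\alpha_z(\mu)\alpha_z(\eta)$. Hence, after scaling each $d\epsilon_z$, the residue of $\eta$ at $z$ is $d\epsilon_z(u_\eta)\alpha_z^\vee$. If $\eta$ is holomorphic, then $dm_z(u_\eta)$ is a fixed non-zero multiple of $\alpha_z(\eta)(z)$.

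For two zeros $z,z'$ of the same $\alpha(\mu)$, take $\eta$ to be $\alpha^\vee$ times a differential of the third kind. This gives a vector $u_{zz'}$ on which $d\epsilon_z=1$, $d\epsilon_{z'}=-1$, and all other $d\epsilon$ vanish. The first statement follows.

The two forms $(dx_p)^2$ belonging to $z$ have the same span as $d\epsilon_z^2+4\epsilon_z\,dm_z^2$ and $d\epsilon_z\,dm_z$. It is therefore enough to show that any relation
\[
\sum\nolimits_z\big(b_z\,d\epsilon_z^2+b'_z\,d\epsilon_z\,dm_z\big)=0
\]
at $a_0$ is trivial. Given $z$, choose another zero $z'$ of $\alpha_z(\mu)$ such that $z,z'$ impose independent conditions on $H^0(K)$; at most one zero fails this. Pair $u_{zz'}$ with $u_\eta$, where $\eta=\theta\alpha_z^\vee$ and $\theta\in H^0(K)$ vanishes at $z'$ but not at $z$. This gives $b'_z=0$. Evaluating the relation on $u_{zz'}$ now gives $b_z+b_{z'}=0$ for any two zeros of the same $\alpha(\mu)$. As there are at least three such zeros, all $b_z$ vanish.
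\end{proof}

The following proposition extends \cite[Lemma 4.3]{bar} from $SL_n$ to all simple groups.

\begin{proposition}\label{propks}
For general $a$, the kernel of the map $F_a\to T_a^*\A\otimes(V_{a,\C}/F_a)$ induced by $\nabla$ is $\C\lambda$.
\end{proposition}
\begin{proof}
The kernel contains $\lambda$. Let $\zeta=\nabla_u\lambda$ lie in it. Lemmas \ref{lemcubic} and \ref{lemindep} give $dx_p(u)=0$ for all $p$. By (\ref{equder}), $\zeta$ is an equivariant section of $\pi^*K\otimes\ft$. The section $\alpha(\lambda)$ of $\pi^*K$ has simple zeros, exactly at the fixed points of $s_\alpha$, and $\alpha(\zeta)$ vanishes at these points. So $\alpha(\zeta)/\alpha(\lambda)$ is constant. Applying this to the simple roots gives $\zeta=E\lambda$ with $E\in End(\ft)$. The values of $\lambda$ span $\ft$, so $E$ commutes with $W$ and is a scalar.
\end{proof}

\begin{corollary}\label{corend}
Let $p:Y\to\A^\reg$ be dominant, with $Y$ smooth and irreducible. Then every endomorphism of the variation $p^*V$ is a rational scalar. Consequently $End(P_{\overline{\kk}})=\Z$, and $P_{\overline{\kk}}$ is not isogenous to an abelian variety defined over $\C$.
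\end{corollary}
\begin{proof}
Since $m>1$, Proposition \ref{propks} shows that $p^*F$ is not flat. It also shows that an endomorphism $\iota$ satisfies $\iota\lambda=c\lambda$. Here $c$ is an eigenvalue of $\iota$, so it is constant. Differentiating gives $\iota=c$ on $F$. If $c$ were not real, then $F=\ker(\iota-c)$ would be flat. So $c$ is real and $\iota=c$.
\end{proof}

\subsection{Generic singular fibres}

A local coordinate at $x\in\Sigma$ identifies $1$-jets of sections $a$ with points of the tangent bundle $T\fc$. We call $x$ \emph{bad} for $a$ if $\Delta(a)$ vanishes to order at least two there, that is, if the jet lies in $\{\Delta=d\Delta=0\}$. This set has pure codimension two, and its components are of two types:
\begin{enumerate}
\item[(I)] for each $W$-orbit of roots $\alpha$, the closure of the tangent bundle of the smooth part of $I(\ker\alpha)$;
\item[(II)] the restriction of $T\fc$ to the closure of a stratum of codimension two.
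\end{enumerate}
The map from $\A$ to $2$-jets at $x$ is surjective. Let $\mathcal{D}^\alpha_x\subset\A$ be the preimage of the component (I). It is irreducible and unirational. Put $\mathcal{D}^\alpha=\bigcup_x\mathcal{D}^\alpha_x$ and $\mathcal{D}=\bigcup_\alpha\mathcal{D}^\alpha$.

\begin{proposition}\label{propdisc}
The following hold.
\begin{enumerate}
\item $\mathcal{D}^\alpha$ is a prime divisor, and its general point lies on a unique $\mathcal{D}^\alpha_x$.
\item The local monodromy of $V$ around any prime divisor of $\A$ is unipotent. It is non-trivial exactly for the components of $\mathcal{D}$.
\item Near a general point $a$ of any prime divisor there are single-valued flat sections $\ell_1,\dots,\ell_m$ of $V_\C^*$, such that the functions $\ell_i(\lambda)$ extend to local coordinates at $a$.
\end{enumerate}
\end{proposition}
\begin{proof}
The map from $\A$ to $1$-jets at two distinct points $x,x'$ is surjective, unless $g=3$ and $2x+2x'$ is canonical. In that case it has corank one, and such pairs form a family of dimension at most one. So the triples $(a,x,x')$ with both points bad form a set of dimension at most $m-2$. The pairs $(a,x)$ with $x$ bad form a set of pure dimension $m-1$. Hence $\A-\A^\reg$ is a divisor. A general point $a$ of any of its components has a single bad point, whose jet is general in a component of type (I) or (II). This proves (1). Statements (2) and (3) are clear for divisors meeting $\A^\reg$, so we consider such a point $a$.

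In type (I), $S_a$ has nodes $y^2=x^2$ with stabiliser $\langle s_\alpha\rangle$. In type (II) the stabiliser is dihedral of order $2k$, with basic invariants $y_1y_2$ and $y_1^k+y_2^k$ on its reflection plane. Locally $S_a$ is
\[
y_1y_2=q_1(x),\qquad y_1^k+y_2^k=q_2(x),
\]
where $q_1,q_2$ vanish at the bad point and have general derivatives. This is again a node. In both cases the reflections in the stabiliser exchange the two branches. So the stabiliser acts on the vanishing cycle $\delta$ by the sign character.

By the Picard--Lefschetz formula the monodromy is unipotent, and it is trivial on $V$ exactly when $\langle v,\delta\rangle=0$ for all $v\in V$. The vector $\langle v,\delta\rangle\in\Lambda_\Q$ transforms by the sign character. In type (II) this character does not occur in $\ft$, so the monodromy is trivial. In type (I) we have $\int_\delta\alpha(\lambda)\neq0$ on the nearby curves $y^2=x^2-\epsilon$. This proves (2).

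Cycles in the smooth locus of $S_a$ extend to nearby curves. They give single-valued flat sections of $V_\C^*$, and the corresponding periods of $\lambda$ are holomorphic at $a$. Suppose that the derivatives of all these periods along $u$ vanish. By (\ref{equder}), $\partial_u\lambda$ is a section of the relative dualising sheaf away from the nodes. The nodes have codimension two in the universal curve, so it extends over them. A section of the dualising sheaf of a nodal curve with no periods on the smooth locus is zero. Hence $u=0$, which proves (3).
\end{proof}

\section{Classification of isogenies}\label{seciso}

\subsection{Isomorphisms of Hitchin bases}

The idea of recovering $\Sigma$ from the discriminant in $\A$ is familiar from work on moduli of bundles \cite{kp,bgm,fri}. With the help of $\nu$ we recover the whole map.

\begin{proposition}\label{propbase}
Let $\psi:\A\to\A'$ be a $\C^*$-equivariant isomorphism with $\psi(\mathcal{D})=\mathcal{D}'$ and with $\nu'\circ\psi$ a constant multiple of $\nu$. Then $\psi=\psi_{\sigma,\rho}$ for some $\sigma$ and $\rho$.
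\end{proposition}
\begin{proof}
We use the following observation twice.
\begin{itemize}
\item[$(*)$] If a linear endomorphism of $H^0(K^j)$, $j\ge2$, sends $H^0(K^j(-2x))$ into $H^0(K^j(-x))$ for general $x$, then it is a scalar.
\end{itemize}
Indeed, by continuity the hypothesis holds for all $x$, so the map is a first order differential operator. Its symbol is a vector field on $\Sigma$ and therefore vanishes.

Let $\psi_j:\A_j\to\A'_j$ be the linear part of $\psi$. These maps are isomorphisms, so $h=h'$. By equivariance $\psi$ restricts to $\psi_h$ on $\A_h$. Suppose that $\psi(\mathcal{D}^\alpha)=\mathcal{D}'^{\alpha'}$. Proposition \ref{propdisc}(1) gives a dominant rational map $\mathcal{D}^\alpha\dashrightarrow\Sigma'$. It is constant on the unirational varieties $\mathcal{D}^\alpha_x$. Arguing in the same way with $\psi^{-1}$, we get an isomorphism $\sigma:\Sigma\to\Sigma'$ with $\psi(\mathcal{D}^\alpha_x)=\mathcal{D}'^{\alpha'}_{\sigma x}$ for general $x$.

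Now $\A_h(-2x)\subset\mathcal{D}^\alpha_x$, and $\Delta'$ does not vanish on $\fc'_h-\{0\}$. So $\psi_h$ sends $\A_h(-2x)$ into $\A'_h(-\sigma x)$. By $(*)$, $\psi_h$ is a multiple of $\sigma_*$. Since $K^h$ is very ample, $\sigma$ does not depend on $\alpha$. We may thus assume that $\Sigma=\Sigma'$ and $\sigma=1$. Then $\dim\fc_j=\dim\fc'_j$ for all $j$, so $\Delta$ and $\Delta'$ have the same degree.

Fix a general point $x$ and a coordinate there. Let $\A^x$ be the space of sections whose first derivative vanishes at $x$. If $a\in\A^x$ and $\Delta(a(x))=0$, then $a$ lies in some $\mathcal{D}^\alpha_x$, and so $\Delta'(\psi(a)(x))=0$. Since $\Delta$ is reduced, comparing degrees gives
\[
\Delta'(\psi(a)(x))=C\,\Delta(a(x))\qquad(a\in\A^x)
\]
with $C$ constant. Restricting to $\A_h$ shows that $C\neq0$. Let $s:\fc\to\A^x$ be any graded linear section of the evaluation map $ev_x$, and put $\phi_s=ev_x\circ\psi\circ s$. Then $\phi_s:\fc\to\fc'$ is equivariant and $\Delta'\circ\phi_s=C\Delta$.

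We claim that the linear part of $\phi_s$ is invertible. If not, let $j$ be the largest degree in which it kills a vector $v\neq0$. The components of $\phi_s$ of degree at most $j$ are constant along $v$. Solving successively in the higher degrees, we extend $v$ to a polynomial vector field of weight $-j$ killed by $d\phi_s$. This field annihilates $\Delta$. Its lift to $\ft$ is therefore regular at general points of the reflection hyperplanes, hence polynomial. But the lift is non-zero and has coefficients of degree $1-j<0$. This contradiction proves the claim.

Thus $ev_x\circ\psi_j\circ s$ is invertible on $\fc_j$ for every $s$. We may add to $s$ any linear map $\fc_j\to\A_j(-2x)$, so $ev_x\circ\psi_j$ must vanish on $\A_j(-2x)$. Applying $(*)$ to the matrix entries of $\psi_j$ gives $\psi_j=1\otimes l_j$ for some $l_j:\fc_j\to\fc'_j$.

The map $\phi_s$ is an isomorphism with linear part $(l_j)$, and it preserves discriminants. Both $\ft\to\fc\cong\fc'$ and $\ft'\to\fc'$ are Galois covers branched to order two along the discriminant. By purity and simple connectedness, a component of their normalised fibre product is isomorphic to both. So $\phi_s$ lifts to an isomorphism $\rho:\ft\to\ft'$. It commutes with scaling, so it is a reflection isomorphism.

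Finally, $\theta=\psi_{1,\rho}^{-1}\circ\psi$ is an equivariant automorphism of $\A$ whose linear part is the identity. It multiplies $\nu$ by a constant and fixes $\A_h$, so it preserves $\nu$. Since $\theta$ is unipotent, $\theta^n(a)$ is a polynomial in $n$. It is bounded because $\nu$ is proper. Hence $\theta=1$.
\end{proof}

\subsection{The rigidity theorem}

\begin{theorem}\label{thmiso}
Let $Y$ be a smooth irreducible variety with morphisms $p:Y\to\A^\reg$ and $p':Y\to\A'^\reg$, where $p$ is dominant. Let $\iota:p^*P\to p'^*P'$ be an isogeny. Then there exist an isomorphism $\sigma:\Sigma\to\Sigma'$, a rational reflection isomorphism $\rho$ and a function $t\in\C(Y)^*$ such that
\[
p'=t\cdot(\psi_{\sigma,\rho}\circ p),
\]
and $\iota$ is given on homology by (\ref{equstandard}). The maps $p,p'$ determine $\sigma$, and determine $t\rho$ up to $W'$.
\end{theorem}
\begin{proof}
We shrink $Y$ freely, so that $p$ is smooth. The section $\iota^{-1}\lambda'$ of $p^*F$ has all its derivatives in $p^*F$. By Proposition \ref{propks}, $\iota\lambda=t^{-1}\lambda'$ for a unit $t$. Replacing $p'$ by $t^{-1}\cdot p'$, we may assume that $\iota\lambda=\lambda'$. Differentiating gives
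\begin{equation}\label{equdiff}
\iota\circ\nabla\lambda\circ dp=\nabla\lambda'\circ dp'.
\end{equation}
So $dp$ and $dp'$ have the same kernel, and both have rank $m=m'$. The closure of the image of $Y$ in $\A\times\A'$ therefore has dimension $m$ and dominates both factors. Let $\Gamma$ be its normalisation, with projections again called $p,p'$. By (\ref{equdiff}), $\iota$ descends to an isomorphism $p^*V\cong p'^*V'$ on a dense open subset of $\Gamma$.

By Corollary \ref{corend}, $\iota^*Q'$ is a constant multiple of $Q$. Hence $\nu'\circ p'$ is a positive constant multiple of $\nu\circ p$, and by continuity this holds on all of $\Gamma$. As $\nu$ and $\nu'$ are proper, $\Gamma$ is finite over $\A$ and over $\A'$.

We show that $p$ is unramified at a general point of any prime divisor of $\Gamma$. Near such a point, $p$ is a cyclic cover of some degree $k$, branched along a divisor. Let $\ell'_i(\lambda')$ be the coordinates given by Proposition \ref{propdisc}(3) at the image point in $\A'$. The flat sections $\ell'_i\circ\iota$ of $p^*V_\C^*$ are invariant under the $k$-th power of the local monodromy of $V$. That monodromy is unipotent, so they are invariant under the monodromy itself and descend to $\A$. Since $\iota\lambda=\lambda'$, it follows that $p'$ locally factors through $p$. But $(p,p')$ is generically injective, so $k=1$.

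By purity and simple connectedness $p:\Gamma\to\A$ is an isomorphism, and by symmetry so is $p'$. Put $\psi=p'\circ p^{-1}$. It is $\C^*$-equivariant by (\ref{equdiff}) and Lemma \ref{lemcubic}. It sends $\mathcal{D}$ to $\mathcal{D}'$ by Proposition \ref{propdisc}(2). Proposition \ref{propbase} now gives $\psi=\psi_{\sigma,\rho}$. Moving a constant from $\rho$ into $t$, we make $\rho$ rational. By Corollary \ref{corend}, $\iota$ is then a rational multiple of the map (\ref{equstandard}). We absorb this multiple into $\rho$, keeping $t\rho$ fixed.

For uniqueness, suppose that an automorphism $\psi_{\sigma,\rho}$ of $\A$ sends a general $a$ to $c(a)\cdot a$. Its action on $\A_2$ shows that $\sigma=1$ and that $c(a)^2$ is constant. So $c^{-1}\rho$ acts trivially on $\fc$ for a constant $c$, and hence lies in $W$. Likewise, a scalar fixing a general $a$ lies in $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmfibre}]
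The triples $(a,a',\iota)$, with $\iota:P_a\to P'_{a'}$ an isogeny, are parametrised by countably many varieties. By Theorem \ref{thmiso} and Noetherian induction, each of these has finitely many strata, every one of which either fails to dominate $\A$ or has $a'=\psi_{\sigma,t\rho}(a)$ at all its points. Take $a$ outside the images of the strata of the first kind. The converse follows from (\ref{equstandard}).
\end{proof}

\section{Integral structures and fluxes}\label{seclattice}

For $a\in\A^\reg$, let $\Sigma^\circ$ be the complement of the branch points, and regard $\Lambda$ as a local system on it. If $a$ is close to $a_0=I(\mu)$, let $\Sigma^\flat$ be the complement of small discs around the points of $B$. Each disc contains two branch points, and the local system is trivial on $\Sigma^\flat$.

\subsection{Homomorphisms}

The next lemma is a uniform version of the lattice computations in \cite{dp}.

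\begin{lemma}\label{lemlattice}
The lattice $H_1(P_a,\Z)\subset V_a$ is the image of those classes in $H^1(\Sigma^\circ,\Lambda)$ whose value on each small loop with monodromy $s_\alpha$ lies in $\Z\alpha^\vee$.
\end{lemma}
\begin{proof}
The lattice is the kernel of $H^1(\Sigma,Lie\,J_a)\to H^1(\Sigma,J_a)$. Its elements are represented by a $Lie\,J_a$-torsor together with a section of the induced $J_a$-torsor. On $\Sigma^\circ$ such a pair is the same as a $\Lambda$-torsor, namely the torsor of logarithms of the section. Near a branch point the section is $\exp(2\pi if(y))$, with $f$ holomorphic and $\alpha(f(0))\in\Z$. The value on the small loop is, up to sign, the constant
\[
f(-y)-s_\alpha f(y)=\alpha(f(0))\alpha^\vee.
\]
Every integer multiple of $\alpha^\vee$ occurs, with $f$ constant. So a $\Lambda$-torsor extends to such a pair exactly under the stated condition.
\end{proof}

\begin{proposition}\label{propintegral}
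The map $\tau_*\otimes\rho$ of (\ref{equstandard}) comes from a homomorphism $P_a\to P'_{a'}$ if and only if $\rho$ is integral.
\end{proposition}
\begin{proof}
Sufficiency was noted in \S\ref{seccameral}. The lattices form local systems, so for necessity we may take $a$ close to $a_0$. By Lemma \ref{lemlattice}, restriction maps $H_1(P_a,\Z)$ onto the group of classes in $H^1(\Sigma^\flat,\Z)\otimes\Lambda$ whose period around each $z\in B$ lies in $\Z\alpha_z^\vee$. The same holds for $P'$. Consider first $\theta\otimes v$, with $\theta\in H^1(\Sigma,\Z)$ primitive and $v\in\Lambda$. This shows that $\rho\Lambda\subseteq\Lambda'$. Next consider $\theta\otimes\alpha^\vee$, where $\theta$ has periods $1$ and $-1$ around two zeros of $\alpha(\mu)$, and period $0$ around the other points of $B$. This shows that $k_\alpha\in\Z$.
\end{proof}

By Corollary \ref{corend}, the pairing of $H_1(P,\Z)$ with $H_1(P^\vee,\Z)$ given by Theorem \ref{thmdp} has the form
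\begin{equation}\label{equpairing}
(v,\eta)\mapsto\frac{c_G}{|W|}\int_{S_a}\langle v\cup\eta\rangle
\end{equation}
with $c_G$ rational. We fix the sign of the duality so that $c_G>0$. Evaluating on classes supported near two loops in $\Sigma^\flat$ which meet once shows that $c_G$ is an integer.

\begin{lemma}\label{lemline}
Every class in the geometric N\'eron--Severi group of $P\times P^\vee$ is represented by a line bundle defined over $\kk$.
\end{lemma}
\begin{proof}
Since $End(P_{\overline{\kk}})=\Z$, this group is generated by the Poincar\'e bundle and by classes on the two factors. By symmetry it is enough to treat $P$. By Proposition \ref{propintegral}, a homomorphism $P\to P^\vee$ comes from an invariant form $b$ which is integral on $\Lambda$ and even on coroots. By (\ref{equpairing}), its Riemann form is an integer multiple of
\[
E_b(v,v')=|W|^{-1}\int_{S_a}b(v\cup v').
\]
The group of such forms $b$ is the Picard group, modulo torsion, of the stack of degree zero $G$-bundles \cite[Theorem 5.3.1]{bh}. Under this identification $\sum_\alpha\alpha\otimes\alpha$ corresponds, up to sign, to the determinant of cohomology of the adjoint bundle.

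Let $\mathcal{L}_b$ be a line bundle corresponding to $b$. The centre acts trivially on it, as one sees at the trivial bundle. So it defines a line bundle on $P$ over $\kk$. We claim that its Riemann form is $\pm E_b$. By linearity it is enough to check this for the adjoint determinant. On $S_a$, the adjoint bundle is filtered by trivial bundles and by line bundles indexed by the roots. The one indexed by $\alpha$ varies through the map $P_a\to Pic(S_a)$ given by $\alpha$. The claim now follows from Grothendieck--Riemann--Roch, since $\pi$ has degree $|W|$.
\end{proof}

\subsection{Fluxes}

The following result is analogous to Woolf's description of the sections of the Hitchin fibration for vector bundles \cite{woo}.

\begin{proposition}\label{propflux}
The homomorphism (\ref{equtorsor}) is injective.
\end{proposition}
\begin{proof}
By functoriality we may assume that $G$ is adjoint. We must show that every $\kk$-point $\xi$ of $H^1(\Sigma,J)$ lies in the identity component.

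The universal cameral curve is an affine bundle over the total space of $K\otimes\ft$. So every line bundle on the generic cameral curve $S$ is pulled back from $\Sigma$. A multiple of the image of $\xi$ in $Pic(S)\otimes\Lambda$ is represented by line bundles defined over $\kk$. It therefore lies in $\pi^*Pic(\Sigma)\otimes\Lambda$, where $W$ acts through $\Lambda$ alone. It is $W$-invariant and $\sum_{w\in W}w=0$ on $\Lambda$, so it is torsion. Hence $\xi$ has finite order $k$.

As $G$ is adjoint, $J$ has connected fibres and no global sections. So $\xi$ is a monodromy invariant class in $H^1(\Sigma,J_a[k])$. Take $a$ close to $a_0$. A $J_a[k]$-torsor is a $\Lambda/k$-torsor on $\Sigma^\circ$ together with, at each branch point, an affine hyperplane $\{\alpha=c\}$ such that the local monodromy is the reflection in it. Let $c_z^\pm\in\Z/k$ describe the two hyperplanes in the disc around $z$.

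By Lemma \ref{lemindep} there is a small loop in $\A^\reg$ along which $\epsilon_z$ winds once and the other $\epsilon_{z'}$ do not wind. It performs a half twist in the disc around $z$. This replaces $(c_z^+,c_z^-)$ by $(2c_z^+-c_z^-,c_z^+)$ and leaves all other data unchanged. By invariance, the result differs from the original by a translation $v\in\Lambda/k$ of the torsor on $\Sigma^\flat$. Thus $\alpha_z(v)=c_z^+-c_z^-$, and $\alpha_{z'}(v)=0$ for $z'\neq z$. Taking $z'$ with $\alpha_{z'}=\alpha_z$, we find that $c_z^+=c_z^-$.

The torsor on $\Sigma^\flat$ therefore has trivial holonomy around each disc, and comes from $H^1(\Sigma,\Z/k)\otimes\Lambda$. Lift this class, and the numbers $c_z^+=c_z^-$, to the integers. We obtain a torsor under the kernel of $\exp:Lie\,J_a\to J_a$ whose image under $v\mapsto\exp(v/k)$ is $\xi$. This map factors through $Lie\,J_a$, so $\xi$ lies in the identity component.
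\end{proof}

\section{Proof of the main theorems}\label{secproof}

A duality is a Fourier--Mukai transform \cite{cs}, so it can be extended to $\overline{\kk}$.

\begin{proof}[Proof of Theorem \ref{thmtorelli}]
By Lemma \ref{lemlocal}, the abelian varieties $X_{\overline{\kk}}$ and $X'_{\overline{\kk}}$ have equivalent twisted derived categories. The identity component of the automorphism group of a gerbe is a twisted derived invariant \cite{ols}. Here it is an extension of the abelian variety by its dual. By Poincar\'e reducibility, $X_{\overline{\kk}}$ and $X'_{\overline{\kk}}$ are isogenous.

Now $X_{\overline{\kk}}$ is isogenous to $Jac(\Sigma)^z\times\prod_iP_i$, where $z$ is the dimension of the centre of $G$ and $i$ runs over the simple factors. By Corollary \ref{corend}, the $P_i$ are exactly the simple isogeny factors not defined over $\C$. So they can be matched with the $P'_i$ by isogenies. Each isogeny is defined over a finite extension of $\kk$, and Theorem \ref{thmiso} applies to it. Hence $\Sigma\cong\Sigma'$, and matched factors have isomorphic reflection groups. Their Lie algebras are thus equal or dual. Counting dimensions gives $z=z'$.
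\end{proof}

For Theorem \ref{thmmain} we recall some facts about abelian varieties $A,A'$ over an algebraically closed field of characteristic zero. For $\zeta\in A\times A^\vee$, let $T_\zeta$ be the corresponding translation and twist of $D^b(A)$. An isomorphism $f=(f_{ij}):A\times A^\vee\to A'\times A'^\vee$ is an \emph{isometry} if it preserves the natural symmetric forms on $H_1$. Equivalently \cite{glo},
\begin{equation}\label{equisometry}
f^{-1}=\begin{pmatrix}f_{22}^\vee&-f_{12}^\vee\\-f_{21}^\vee&f_{11}^\vee\end{pmatrix}.
\end{equation}
\begin{itemize}
\item[(O)] An equivalence $\Phi:D^b(A)\to D^b(A')$ determines an isometry $f$ by $\Phi T_\zeta\cong T_{f\zeta}\Phi$. Every isometry arises from a kernel which is a sheaf. The equivalences with $f=1$ are the shifts of the $T_\zeta$ \cite{orl,pol}.
\item[(M)] Let $E$ be a simple vector bundle on $A$, and suppose that $Z=\{(x,L)\in A\times A^\vee:t_x^*E\cong E\otimes L\}$ surjects onto $A$. Then the projections of $Z$ to $A$ and $A^\vee$ have degrees $rk(E)^2$ and $\chi(E)^2$. The pullback of $E$ to $Z$ is a sum of copies of one line bundle \cite[\S\S3,7]{muk}.
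\end{itemize}

Over a non-closed field, an isometry need not obviously come from an equivalence. For our abelian varieties it does.

\begin{proposition}\label{propdescent}
Let $G,G'$ be simple and fix an identification $\kk\cong\kk'$. Every isometry $f:P\times P^\vee\to P'\times P'^\vee$ defined over $\kk$ comes from an equivalence $D^b(P)\to D^b(P')$ defined over $\kk$.
\end{proposition}
\begin{proof}
Composing with the Fourier--Mukai transform if necessary, we may assume that $f_{12}\neq0$. Then $f_{12}$ is an isogeny. Let $E$ be a sheaf on $(P\times P')_{\overline{\kk}}$ inducing $f$. It is simple, and its group $Z$ is the graph of $f$, up to signs. So $Z\cong P\times P^\vee$, and the projection $\varpi:Z\to P\times P'$ is an isogeny over $\kk$ of degree $\deg f_{12}$. In particular $E$ is locally free, and (M) gives $\varpi^*E\cong L^{\oplus r}$ with $r^2=\deg f_{12}$. By Lemma \ref{lemline}, after twisting $E$ by a line bundle of degree zero, we may assume that $L$ is defined over $\kk$.

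Any Galois conjugate of $E$ also induces $f$. By (O) and the surjectivity of $\varpi$, it has the form $E\otimes N$ with $N$ of degree zero. Pulling back by $\varpi$ shows that $N\in\ker\varpi^\vee$. The subgroup of $\ker\varpi^\vee$ which fixes $E$ is $\ker\varpi$, and the two groups have the same order. So $E$ is isomorphic to all its conjugates.

The obstruction to descending $E$ is now a class in $Br(\kk)$. It is killed by $r$ and by $\chi(E_0)$, where $E_0=E|_{0\times P'}$. The bundle $E_0$ is the image of the skyscraper sheaf at $0$, so (M) gives $\chi(E_0)^2=\deg f_{22}$. By (\ref{equisometry}),
\begin{equation}\label{equdet}
f_{22}^\vee f_{11}-f_{12}^\vee f_{21}=1\quad\text{in }End(P)=\Z.
\end{equation}
A prime dividing both $\deg f_{22}$ and $\deg f_{12}$ would divide both terms on the left. So these degrees are coprime, and the obstruction vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
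We first compare isometries with charge lattices. Suppose that $\kk\cong\kk'$ is given by a birational map $t\cdot\psi_{\sigma,\rho}$ with $t\in\kk^*$, and let $\tau$ be as in (\ref{equstandard}). We have
\[
H_1(P\times P^\vee,\Q)=H^1(S_a,\LL_\Q)^W.
\]
Apply Corollary \ref{corend} and Proposition \ref{propintegral} to the four entries of a homomorphism $P\times P^\vee\to P'\times P'^\vee$. They show that these homomorphisms are the maps $\tau_*\otimes\gamma$, where $\gamma:\LL\to\LL'$ is equivariant for $w\mapsto\rho w\rho^{-1}$ and satisfies $\gamma R_\alpha\subseteq R'_{\alpha'}$. All of them are defined over $\kk$.

If $\gamma$ is bijective, then $\gamma^*\omega'=\pm\omega$, since an invariant skew form on $\LL_\Q$ is unique up to scale. By (\ref{equpairing}), the symmetric form on $H_1(P\times P^\vee,\Z)$ is a positive multiple of $\int\omega(\,\cdot\cup\cdot\,)$, and it is unimodular. So $\tau_*\otimes\gamma$ is an isometry exactly when $\gamma$ is an isomorphism of charge lattices.

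Next we bring in the fluxes. Let $\mathcal{F}$ be the product of $X_d$ with the marked component of the twisted Picard scheme. It is a $P\times P^\vee$-torsor. By functoriality of (\ref{equtorsor}) and Proposition \ref{propflux}, an isometry $f=\tau_*\otimes\gamma$ satisfies
\begin{equation}\label{equflux}
f_*\mathcal{F}\cong\mathcal{F}'\iff\gamma(\chi)=\chi'.
\end{equation}
A geometric point $y=(x,L)$ of $\mathcal{F}$ gives an equivalence $\Psi_y:D^b(P)\to\mathcal{C}$ over $\overline{\kk}$, by translating by $x$ and tensoring with $L$. These satisfy $\Psi_{y+\zeta}\cong\Psi_yT_\zeta$. For an equivalence $\Phi:\mathcal{C}\to\mathcal{C}'$ over $\overline{\kk}$, let $f_\Phi$ be the isometry of $(\Psi'_{y'})^{-1}\Phi\Psi_y$. It is independent of $y$ and $y'$.

Given an isometry $f$ over $\kk$, choose an equivalence $\Phi_f$ over $\kk$ as in Proposition \ref{propdescent}. By (O), the equivalences over $\overline{\kk}$ with isometry $f$ are, up to shift, the functors
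\[
\Psi'_{y'}\,\Phi_f\,\Psi_y^{-1}.
\]
The pair $(y,y')$ is unique up to adding $(\zeta,f\zeta)$. This description is Galois equivariant. So one of these equivalences is isomorphic to all its Galois conjugates if and only if $f_*\mathcal{F}\cong\mathcal{F}'$.

(1). Let $\Phi$ be a duality. Then $f_\Phi$ is Galois invariant, so it is defined over $\kk$. A non-zero entry of it, composed with polarisations, is an isogeny $P\to P'$ over $\kk$. Apply Theorem \ref{thmiso} with $Y$ an open subset of $\A$. It shows that the birational map of bases is $t\cdot\psi_{\sigma,\rho}$ with $t\in\kk^*$. Hence $f_\Phi=\tau_*\otimes\gamma$ for an isomorphism of charge lattices $\gamma$, and $\gamma(\chi)=\chi'$ by (\ref{equflux}). By the uniqueness in Theorem \ref{thmiso}, $\sigma$ is well defined and $\gamma$ is well defined up to $W'$. Compatibility with composition is clear.

(2). An isomorphism of charge lattices $\gamma$ conjugates $W$ to $W'$, because $s_\alpha$ acts as $-1$ on $R_\alpha$ and as $1$ on its orthogonal complement. A non-zero entry of $\gamma$ then gives a rational reflection isomorphism $\rho$ inducing the same map $W\to W'$. Identify $\kk$ with $\kk'$ by $\psi_{\sigma,\rho}$, and put $f=\tau_*\otimes\gamma$. By (\ref{equflux}) there is a Galois invariant equivalence with isometry $f$. Its kernel is a simple twisted sheaf, so it descends to $\kk$ after twisting by a class in $Br(\kk)$. If the fluxes and gerbes are trivial, we take $\Phi_f$ itself.

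(3). By (O), if $f_\Phi$ is diagonal, then the kernel of $\Phi$ is a shifted twisted line bundle on the graph of an isomorphism. If the gerbes are trivial, this line bundle has degree zero. When $(\sigma,\gamma)=(1,1)$, the map of bases is $a\mapsto t(a)\cdot a$, and $f_\Phi$ is the diagonal isometry induced by the rescaling by $t$. So the isomorphism differs from this rescaling by a translation. Conversely, elementary equivalences have $(\sigma,\gamma)=(1,1)$.
\end{proof}

\section{The duality groups}\label{secgroups}

We now prove Theorem \ref{thmgroups}. Suppose first that $G$ is simply laced, with root lattice $\Lambda_0$. Then $R=\Lambda_0\otimes\Z^2$ and $R_\alpha=\alpha\otimes\Z^2$. An isomorphism of charge lattices normalises $W$, so it is a tensor product. It preserves $\omega$ and permutes the $R_\alpha$, so it has the form
\begin{equation}\label{equade}
\gamma=\rho\otimes M,\qquad M\in SL_2(\Z),
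\end{equation}
with $\rho$ an automorphism of the root system. In types $A$ and $E_8$ we have $\rho\in\pm W$, so modulo $W$ we may take $\rho=1$.

\begin{proof}[Proof of Theorem \ref{thmgroups}]
(1). By Theorem \ref{thmmain} we must decide when $\LL\cong\LL'$. The map $(v,\eta)\mapsto(\eta,-v)$ is an isomorphism between the charge lattices of $G$ and $\LG$.

For $G=SL_n/\mu_k$, the subgroup $\LL/R\subset(\Z/n)^2$ has preimage $(n/k)\Z\oplus k\Z$ in $\Z^2$. Two such lattices lie in the same $SL_2(\Z)$-orbit exactly when their elementary divisors agree. This is the condition $\gcd(k,n/k)=\gcd(k',n/k')$.

Outside type $A$, let $\ell=3$ for $E_6$ and $G_2$, and let $\ell=2$ otherwise. After inverting $\ell$, the cocharacter lattices equal the coroot lattices, and any reflection isomorphism has a multiple sending coroots to unit multiples of coroots. Let $f$ be the isometry attached to an isomorphism $\LL\cong\LL'$. By Proposition \ref{propintegral}, the cyclic groups $Hom(P,P')$ and $Hom(P^\vee,P')$ have generators whose degrees are powers of $\ell$. By (\ref{equdet}), one of $f_{11},f_{12}$ has degree prime to $\ell$. The corresponding generator is then an isomorphism. Proposition \ref{propintegral}, applied to it and to its inverse, gives an isomorphism of root data. Thus $G'\cong G$ or $G'\cong\LG$.

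(2). For $E_8$ we have $\LL=R$ and $-1\in W$, so (\ref{equade}) gives $\Gamma_G=PSL_2(\Z)$. For $SL_n$ we get the stabiliser of $0\oplus\Z/n$, which is conjugate to $\Gamma_0(n)$. Here $-1\in W$ only when $n=2$.

For $F_4$ and $G_2$, let $b$ be the invariant form for which short coroots have square length $2$. The integral $W$-equivariant maps $\Lambda\to\Lambda^\vee$ are the multiples of $b$, and those $\Lambda^\vee\to\Lambda$ are the multiples of $qb^{-1}$. So the automorphisms of $\LL$ commuting with $W$ form $\Gamma_0(q)$. There is one further coset in $\Gamma_G$, which exchanges long and short roots. It is represented by $(v,\eta)\mapsto(\eta,-v)$ followed by an isomorphism $\LG\cong G$, and this element acts as $\tau\mapsto-1/(q\tau)$. Since $-1\in W$, we obtain the Hecke group.

(3). The generic fibre of $\M=\M_{n,d}$ has flux $(d,0)$, where $d$ is a unit modulo $n$. A matrix in $SL_2(\Z)$ which fixes $(d,0)$ and preserves $0\oplus\Z/n$ lies in $\Gamma(n)$. So Lemma \ref{lemlocal} and Theorem \ref{thmmain} give the homomorphism to $\Gamma(n)$. Algebraic automorphisms give diagonal matrices, so they lie in its kernel, as do shifts and $\mathcal{N}$.

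Conversely, let $\Phi$ lie in the kernel. Then $f_\Phi$ is diagonal. So on the generic fibre $\Phi$ is given by a shift, a line bundle of degree zero, and a birational automorphism of $\M$. By Lemma \ref{lemlocal}, the latter covers an automorphism of $\A$. It is an isomorphism in codimension one, because $\M$ is smooth, is projective over $\A$ and has trivial canonical bundle \cite[Theorem 3.52]{km}. The cotangent bundle of the moduli space of stable bundles has complement of codimension at least two in $\M$. Hence $Pic(\M)=\Z$, with an ample generator. The birational map preserves this generator and is therefore regular. The line bundle extends to $\M$ and has degree zero on the generic fibre, so it is trivial. Thus $\Phi$ differs from a shifted automorphism by an element of $\mathcal{N}$. Finally, $\mathcal{N}$ is normal and meets $\Z\times Aut_{alg}(\M)$ trivially.
\end{proof}

\end{document}
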